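\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathrsfs, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\GS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{[\operatorname{L}]}
\newcommand{\cM}{[\operatorname{M}]}
\newcommand{\cwM}{[\operatorname{wM}]}
\newcommand{\cN}{[\operatorname{N}]}
\newcommand{\cD}{[\mathfrak{M}.2]'}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nuclearity of Gelfand-Shilov spaces]{A short proof of the characterization of nuclearity for Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

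\begin{abstract}
We give a short proof of the theorem of Debrouwere, Neyt, and Vindas that characterizes the nuclear Gelfand-Shilov spaces of Beurling and Roumieu type. Applying a nuclear representation to the translates of a function produces a Sobolev type inequality, and one explicit family of test functions turns this inequality into both necessary conditions on the weights. The argument needs no K\"othe spaces, basis theorems, or periodic functions. It also shows that the weight sequence system does not have to be accelerating.
\end{abstract}
\maketitle

\section{Introduction}
The Gelfand-Shilov spaces \cite{GS} consist of smooth functions whose derivatives obey prescribed bounds, both in the order of differentiation and at infinity. Kernel theorems for them rest on nuclearity, so one wants to know exactly which bounds lead to a nuclear space.

Sufficient conditions in the Roumieu case were found by Mityagin \cite{Mityagin}. For Fourier invariant classes, Boiti, Jornet, Oliaro, and Schindl \cite{BJOS1,BJOS2} obtained criteria from Gabor and Hermite expansions, building for the latter on work of Langenbruch \cite{Langenbruch}. Spaces defined by the decay of a function and of its Fourier transform are treated in \cite{DNV-BB,NV}. The work closest to this note is that of Debrouwere, Neyt, and Vindas \cite{DNV}. Starting from a weight sequence system $\M=\{M^\lambda\}$ and a weight function system $\W=\{w^\lambda\}$, they consider the norms
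\begin{equation}\label{norms}
\|\varphi\|_{\lambda,q}=\sup_{\alpha\in\N^d}\frac{\|\varphi^{(\alpha)}w^\lambda\|_{L^q}}{M^\lambda_\alpha},\qquad \lambda>0,\quad q\in[1,\infty].
\end{equation}
The space $\GS^{(\M)}_{(\W),q}$ of Beurling type consists of those $\varphi\in C^\infty(\R^d)$ for which \eqref{norms} is finite for all $\lambda$, and the space $\GS^{\{\M\}}_{\{\W\},q}$ of Roumieu type of those for which it is finite for some $\lambda$. Square brackets stand for either case. The main theorem of \cite{DNV} characterizes the nuclearity of these spaces by a condition $\cD$ on $\M$ and an integrability condition $\cN$ on $\W$. Our purpose is to give a simpler proof of it.

The difficult part is the necessity of the two conditions, which are obtained separately in \cite{DNV}. For $\cN$, a K\"othe sequence space is embedded as a complemented subspace. For $\cD$, an inclusion between two further K\"othe spaces is factored through spaces of periodic functions and the Gelfand-Shilov space. One then applies a lemma of Petzsche \cite{Petzsche}, which depends on the Dynin-Mityagin basis theorem, and returns to $\M$ by means of associated functions and counting functions.

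We replace these steps by one computation. Let $\varphi=\sum_n u_n(\varphi)f_n$ be a nuclear representation of a linking map. Applying it to $\varphi(\,\cdot-y)$, differentiating, and evaluating at the point $y$ gives
\[
\varphi^{(\alpha)}(0)=\sum_n u_n(\varphi(\,\cdot-y))f_n^{(\alpha)}(y).
\]
We integrate this identity in $y$. For every $q$, the inequalities of H\"older and Young lead to
\[
|\varphi^{(\alpha)}(0)|\int_{\R^d}\frac{w^\lambda(y)}{w^\nu(y)}\,dy\le CM^\lambda_\alpha\|\varphi\|_{\nu,1}.
\]
The finiteness of the integral is $\cN$. Moreover, a point value is bounded here by $L^1$-norms, and testing this on a dilated bump function gives $\cD$.

Averaging a nuclear operator over translations is a classical device of harmonic analysis; compare Fig\`a-Talamanca's description of the predual of the space of $L^p$-multipliers \cite{FT}. We are not aware of an earlier use of it for the present problem. For the sufficiency part we claim no new idea: we give a condensed form of the argument in \cite{DNV}. No result of \cite{DNV} is used in our proofs.

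We now state the main theorem. The conditions occurring in it are defined in Section \ref{sect-weights}.

\begin{theorem}\label{main}
Let $\M$ be an isotropically decomposable weight sequence system with $\cL$ and let $\W$ be a weight function system with $\cM$. If $\GS^{[\M]}_{[\W],q}\neq\{0\}$ for at least one $q\in[1,\infty]$, then the following are equivalent:
\begin{itemize}
\item[$(i)$] $\cD$ holds for $\M$ and $\cN$ holds for $\W$.
\item[$(ii)$] For every $q\in[1,\infty]$, the space $\GS^{[\M]}_{[\W],q}$ is nuclear.
\item[$(iii)$] For some $q\in[1,\infty]$, the space $\GS^{[\M]}_{[\W],q}$ is nuclear.
\end{itemize}
\end{theorem}

This is \cite[Theorem 5.6]{DNV} without the hypothesis that $\M$ be accelerating, that is, that the quotients $M^\lambda_{\alpha+e_j}/M^\lambda_\alpha$ be non-decreasing in $\lambda$. We also prove the companion results \cite[Theorems 5.1 and 5.7]{DNV}, which concern systems that need not be decomposable; see Theorems \ref{suff} and \ref{char-2}. For such systems the non-triviality hypothesis of the second result needs a correction, which is explained in Remark \ref{example}. For spaces defined by two single sequences we recover \cite[Theorems 1.1 and 1.2]{DNV}:

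\begin{theorem}\label{single}
Let $M=(M_p)_{p\in\N}$ and $A=(A_p)_{p\in\N}$ be weight sequences with $(M.1)$. If $\GS^{[M]}_{[A],q}\neq\{0\}$ for at least one $q\in[1,\infty]$, then the following are equivalent:
\begin{itemize}
\item[$(i)$] $(M.2)'$ holds for $M$ and for $A$.
\item[$(ii)$] For every $q\in[1,\infty]$, the space $\GS^{[M]}_{[A],q}$ is nuclear.
\item[$(iii)$] For some $q\in[1,\infty]$, the space $\GS^{[M]}_{[A],q}$ is nuclear.
\end{itemize}
When $M$ satisfies $(M.2)'$, they are also equivalent to each of the following:
\begin{itemize}
\item[$(iv)$] The locally convex space $\GS^{[M]}_{[A],q}$ does not depend on $q\in[1,\infty]$.
\item[$(v)$] The sets $\GS^{[M]}_{[A],q}$ and $\GS^{[M]}_{[A],r}$ coincide for some $q\neq r$.
\end{itemize}
\end{theorem}

\section{Weight sequence systems and weight function systems}\label{sect-weights}
This section recalls the definitions from \cite{DNV} and records two elementary lemmas. We write $\R_+=(0,\infty)$ and $\one=e_1+\dots+e_d$, where the $e_j$ are the unit vectors of $\R^d$.

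The following convention lets us treat both types of spaces at once. A statement about two indices $\mu\le\lambda$ in $\R_+$ \emph{holds for $\mu\ll\lambda$} if
\begin{itemize}
\item in the Beurling case, for every $\lambda$ it holds for some $\mu\le\lambda$;
\item in the Roumieu case, for every $\mu$ it holds for some $\lambda\ge\mu$.
\end{itemize}
The positive constants $C$ and $H$ may depend on the indices and change from line to line. All statements of this kind below stay true when $\mu$ is decreased or $\lambda$ is increased. Hence finitely many of them can be imposed simultaneously, and in the Roumieu case it suffices to verify them for large $\mu$. They can also be chained: the notation $\nu\ll\mu\ll\lambda$ means that the indices are selected from right to left in the Beurling case and from left to right in the Roumieu case.

\subsection{Weight function systems}
A \emph{weight function system} is a family $\W=\{w^\lambda\mid\lambda\in\R_+\}$ of continuous functions $w^\lambda:\R^d\to[1,\infty)$ that is pointwise non-increasing in $\lambda$. The conditions we need require that, for $\mu\ll\lambda$,
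\begin{align*}
\cwM\qquad & w^\lambda(x+y)\le Cw^\mu(x)\quad\text{for all $x\in\R^d$ and $|y|\le1$;}\\
\cM\qquad & w^\lambda(x+y)\le Cw^\mu(x)w^\mu(y)\quad\text{for all $x,y\in\R^d$;}\\
\cN\qquad & w^\lambda/w^\mu\in L^1.
\end{align*}
In \cite{DNV} the two weights on the right-hand side of $\cM$ may have different indices, which by monotonicity gives the same condition. Note that $\cwM$ follows from $\cM$.

\subsection{Weight sequence systems}
A \emph{weight sequence} is a family $M=(M_\alpha)_{\alpha\in\N^d}$ of positive numbers with $M_\alpha^{1/|\alpha|}\to\infty$ as $|\alpha|\to\infty$. Komatsu's conditions \cite{Komatsu} require that, for all $\alpha$ and $j$,
\[
(M.1)\quad M_{\alpha+e_j}^2\le M_\alpha M_{\alpha+2e_j};\qquad\qquad (M.2)'\quad M_{\alpha+e_j}\le CH^{|\alpha|}M_\alpha.
\]
A \emph{weight sequence system}, or weight matrix \cite{RS}, is a family $\M=\{M^\lambda\mid\lambda\in\R_+\}$ of weight sequences with $(M.1)$ that is termwise non-decreasing in $\lambda$. We consider the conditions
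\begin{align*}
\cL\qquad &\text{for each $R>0$: for $\mu\ll\lambda$,}\quad R^{|\alpha|}M^\mu_\alpha\le CM^\lambda_\alpha\quad\text{for all $\alpha$;}\\
\cD\qquad &\text{for $\mu\ll\lambda$,}\quad M^\mu_{\alpha+e_j}\le CH^{|\alpha|}M^\lambda_\alpha\quad\text{for all $\alpha$ and $j$.}
\end{align*}
A weight sequence is \emph{isotropic} if $M_\alpha$ depends only on $|\alpha|$; we then write it as $(M_p)_{p\in\N}$. The system $\M$ is \emph{isotropically decomposable} if the coordinates can be split into groups, $\alpha=(\alpha^1,\dots,\alpha^k)$ after a permutation, so that
\[
M^\lambda_\alpha=M^\lambda_{1,|\alpha^1|}\cdots M^\lambda_{k,|\alpha^k|}
\]
for weight sequence systems $\{M^\lambda_i\mid\lambda\in\R_+\}$ consisting of isotropic sequences. This hypothesis will be used only through the next lemma.

\begin{lemma}\label{convex}
Let $M$ be a member of an isotropically decomposable weight sequence system.
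\begin{itemize}
\item[$(a)$] $M_\alpha M_\beta\le M_0M_{\alpha+\beta}$ for all $\alpha,\beta\in\N^d$.
\item[$(b)$] For each $\gamma\in\N^d$ there is $t\in\R_+^d$ such that $\sup_\beta t^\beta/M_\beta=t^\gamma/M_\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Both properties pass from the factors to the product, so let $M$ be isotropic. The quotients $M_{p+1}/M_p$ are non-decreasing. Thus $M_n/M_0\le M_{p+n}/M_p$, which is $(a)$. For $s=M_{|\gamma|+1}/M_{|\gamma|}$, the sequence $s^p/M_p$ is non-decreasing up to $p=|\gamma|$ and non-increasing afterwards. Hence $(b)$ holds with $t=(s,\dots,s)$.
\end{proof}

A single weight sequence $M$ with $(M.1)$ generates the system $\M_M$ given by $M^\lambda_\alpha=\lambda^{|\alpha|}M_\alpha$. It satisfies $\cL$, and $\cD$ for $\M_M$ is the same as $(M.2)'$ for $M$. An isotropic weight sequence $A$ generates the weight function system $\W_A$ given by
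\[
w^\lambda(x)=\sup_{\alpha\in\N^d}\frac{|x^\alpha|A_0}{\lambda^{|\alpha|}A_{|\alpha|}}=a\Big(\frac{\max_j|x_j|}{\lambda}\Big),\qquad\text{where}\quad a(s)=\sup_{p\in\N}\frac{s^pA_0}{A_p}.
\]
The following known fact (cf.\ \cite[Proposition 3.4]{Komatsu} and \cite[Lemma 3.4]{DNV}) serves only to deduce Theorem \ref{single} from the general results.

\begin{lemma}\label{dictionary}
Let $A$ be an isotropic weight sequence with $(M.1)$. Then $\W_A$ satisfies $\cM$, and it satisfies $\cN$ if and only if $A$ satisfies $(M.2)'$.
\end{lemma}
\begin{proof}
As $a\ge1$ is non-decreasing, $a(s+s')\le a(2s)a(2s')$. This gives $\cM$ with $\lambda=2\mu$. If $(M.2)'$ holds, with $H\ge1$, then $sa(s)\le Ca(Hs)$. Iteration yields $s^{d+1}a(s)\le Ca(H^{d+1}s)$, and hence $\cN$ with $\lambda=H^{d+1}\mu$.

Conversely, let $w^\lambda/w^\mu\in L^1$ and put $H=2\lambda/\mu$. Integration over $[\mu s/2,\mu s]^d$ shows that $s^da(s/H)\le Ca(s)$ for all $s>0$. Given $p$, take $s=A_{p+d+1}/A_{p+d}$, so that $a(s)=s^{p+d}A_0/A_{p+d}$. Since $a(s/H)\ge(s/H)^pA_0/A_p$, we get $A_{p+d}\le CH^pA_p$. Finally, $A_{p+1}\le CA_{p+d}$ by Lemma \ref{convex}$(a)$.
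\end{proof}

\section{Gelfand-Shilov spaces}\label{sect-spaces}
Here we collect the basic estimates for the norms \eqref{norms} and examine how the spaces depend on $q$. From now on $\M$ is a weight sequence system and $\W$ is a weight function system. We set $\GS^\lambda_q=\{\varphi\in C^\infty(\R^d)\mid\|\varphi\|_{\lambda,q}<\infty\}$ and abbreviate $\GS^{[\M]}_{[\W],q}$ to $\GS_q$. Thus
\[
\GS_q=\varprojlim_{\lambda\to0^+}\GS^\lambda_q\quad\text{(Beurling case)},\qquad \GS_q=\varinjlim_{\lambda\to\infty}\GS^\lambda_q\quad\text{(Roumieu case)}.
\]
The space $\GS^{[M]}_{[A],q}$ corresponds to $\M=\M_M$ and $\W=\W_A$. H\"older's inequality gives
\begin{equation}\label{interp}
\|\varphi\|_{\lambda,q}\le\max\{\|\varphi\|_{\lambda,1},\|\varphi\|_{\lambda,\infty}\}.
\end{equation}
Applying the one-dimensional bound $|f(x)|\le\int_x^{x+1}(|f|+|f'|)$ in each variable, we obtain
\begin{equation}\label{local}
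|f(x)|\le\sum_{\beta\le\one}\|f^{(\beta)}\|_{L^q(x+[0,1]^d)},\qquad f\in C^\infty(\R^d).
\end{equation}
So $\GS^\lambda_q$ is continuously included in $C^\infty(\R^d)$. By Fatou's lemma, its closed unit ball is closed in $C^\infty(\R^d)$. In particular, $\GS^\lambda_q$ is a Banach space, and $\GS_q$ is a Fr\'echet space or a Hausdorff $(LB)$-space.

Write $\tau_yf=f(\,\cdot-y)$ and let $q'$ be the exponent conjugate to $q$. If $\W$ satisfies $\cM$, then, for $\mu\ll\lambda$,
\begin{align}
\|(\tau_yf)w^\lambda\|_{L^q}&\le Cw^\mu(y)\|fw^\mu\|_{L^q},\label{translate}\\
\|h*\varphi\|_{\lambda,q}&\le C\|hw^\mu\|_{L^q}\|\varphi\|_{\mu,1},\label{young-1}\\
\|h*\varphi\|_{\lambda,\infty}&\le C\|hw^\mu\|_{L^{q'}}\|\varphi\|_{\mu,q},\label{young-2}
\end{align}
for all smooth $f,\varphi$ and all compactly supported $h\in L^\infty$. The first estimate is immediate and shows that $\GS_q$ is translation-invariant. The other two are Young's inequality, because $|(h*\varphi)^{(\alpha)}|w^\lambda\le C(|h|w^\mu)*(|\varphi^{(\alpha)}|w^\mu)$.

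The next result corresponds to \cite[Theorem 4.2]{DNV}. Its part $(b)$ is not needed for Theorem \ref{main}.

\begin{theorem}\label{equal}\mbox{}
\begin{itemize}
\item[$(a)$] If $\cL$, $\cD$, $\cwM$, and $\cN$ hold, then the locally convex space $\GS_q$ does not depend on $q$.
\item[$(b)$] If $\cM$ holds, $\GS_1\neq\{0\}$, and $\GS_q=\GS_r$ as sets for some $q<r$, then $\cN$ holds.
\end{itemize}
\end{theorem}

We first isolate two estimates, both taken from the proofs in \cite{DNV}.

\begin{lemma}\label{estimates}\mbox{}
\begin{itemize}
\item[$(a)$] If $\cL$, $\cD$, and $\cwM$ hold, then, for $\mu\ll\lambda$,
\[
\|\varphi\|_{\lambda,\infty}\le C\|\varphi\|_{\mu,q},\qquad \varphi\in C^\infty(\R^d),\quad q\in[1,\infty].
\]
\item[$(b)$] If $\cL$ and $\cN$ hold, then, for $\mu\ll\lambda$, all finite families $(\varphi_n)$ in $C^\infty(\R^d)$ satisfy
\[
\sum_n\|\varphi_n\|_{\lambda,1}\le C\sup_{|c_n|\le1}\Big\|\sum_nc_n\varphi_n\Big\|_{\mu,\infty}.
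\]
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ The factor $H^{|\alpha|}$ in $\cD$ can be absorbed by means of $\cL$. After $d$ iterations of this and of $\cwM$ we have, for $\mu\ll\lambda$, that $M^\mu_{\alpha+\beta}\le CM^\lambda_\alpha$ whenever $\beta\le\one$ and that $w^\lambda(x)\le Cw^\mu(x+y)$ whenever $y\in[0,1]^d$. Now apply \eqref{local} to $f=\varphi^{(\alpha)}$.

$(b)$ Denote the supremum by $B$. Choosing the phases $c_n$ suitably for each $\alpha$ and $x$, we get $\sum_n|\varphi_n^{(\alpha)}(x)|\le BM^\mu_\alpha/w^\mu(x)$. If we bound the supremum in \eqref{norms} by a sum, it follows that
\[
\sum_n\|\varphi_n\|_{\lambda,1}\le B\sum_{\alpha\in\N^d}\frac{M^\mu_\alpha}{M^\lambda_\alpha}\int_{\R^d}\frac{w^\lambda(x)}{w^\mu(x)}\,dx.
\]
For $\mu\ll\lambda$, the series converges by $\cL$ with $R=2$, and the integral by $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
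$(a)$ Lemma \ref{estimates}$(a)$ shows that $\GS_q\subseteq\GS_\infty$ continuously. Lemma \ref{estimates}$(b)$ for a single function and \eqref{interp} give the reverse continuous inclusion.

$(b)$ We have $\|f\|_{\lambda,q}\le C\|f\|_{\mu,r}$ on $\GS_r$ for $\mu\ll\lambda$. In the Beurling case this is the closed graph theorem. In the Roumieu case it is Grothendieck's factorization theorem \cite[Theorem 24.33]{MV}: if Banach spaces $X,Y_1,Y_2,\dots$ are continuously included in a Hausdorff locally convex space and $X\subseteq\bigcup_nY_n$, then $X$ is continuously included in some $Y_n$.

By translation invariance, there are $\varphi\in\GS_1$ and $0<\varepsilon\le1$ such that $\operatorname{Re}\varphi(x)\ge1$ for $|x|\le\varepsilon$. Taking $f=h*\varphi$ and using \eqref{young-1} with exponent $r$, we obtain, for $\nu\ll\lambda$,
\begin{equation}\label{q-r}
\|(h*\varphi)w^\lambda\|_{L^q}\le C\|hw^\nu\|_{L^r}
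\end{equation}
for all compactly supported $h\in L^\infty$.

We extract the diagonal part of this estimate by the standard device of averaging over signs (cf.\ \cite{Tong}). Partition $\R^d$ into cubes $Q_1,Q_2,\dots$ of diameter $\varepsilon$, with indicator functions $\chi_n$, and put
\[
b_n=\sup_{Q_n}w^\nu,\qquad \rho_n=b_n^{-1}\inf_{Q_n}w^\lambda,\qquad h=\sum_{n\le N}\pm\frac{c_n}{b_n}\chi_n\quad(c_n\ge0).
\]
On $Q_n$, $n\le N$, the mean of $|h*\varphi|^q$ over all signs is by convexity at least $|(c_n/b_n)\chi_n*\varphi|^q\ge(|Q_1|c_n/b_n)^q$. Hence \eqref{q-r} gives
\[
\|(c_n\rho_n)_{n\le N}\|_{\ell^q}\le C\|(c_n)_{n\le N}\|_{\ell^r}.
\]
Let $1/s=1/q-1/r$. The choice $c_n=\rho_n^{s/r}$ yields $\|(\rho_n)_{n\le N}\|_{\ell^s}\le C$ for all $N$. For $\nu'\ll\nu\ll\lambda\ll\lambda'$, condition $\cwM$ gives $w^{\lambda'}/w^{\nu'}\le C\rho_n$ on $Q_n$. So this quotient lies in $L^s$ and, being bounded, in $L^m$ for a fixed integer $m\ge s$. Using this $m$ times, for $\lambda_0\ll\dots\ll\lambda_m$, we conclude from H\"older's inequality that $w^{\lambda_m}/w^{\lambda_0}=\prod_{i=1}^m w^{\lambda_i}/w^{\lambda_{i-1}}\in L^1$.
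\end{proof}

\section{Nuclearity}\label{sect-nuclear}
This section contains the proofs of the theorems from the introduction. We begin with the sufficiency of the conditions.

\begin{theorem}\label{suff}
If $\cL$, $\cD$, $\cwM$, and $\cN$ hold, then $\GS_q$ is nuclear for every $q\in[1,\infty]$.
\end{theorem}

Recall that a linear map $T:X\to Y$ between normed spaces is \emph{nuclear} if $Tx=\sum_nu_n(x)f_n$ with $u_n\in X'$, $f_n\in Y$, and $\sum_n\|u_n\|\|f_n\|<\infty$. It is \emph{absolutely summing} if $\sum_n\|Tx_n\|\le C\sup_{|c_n|\le1}\|\sum_nc_nx_n\|$ for all finite families $(x_n)$. We shall use the textbook description of nuclear spaces in the following form, where $\GS_q\cap\GS^\lambda_q$ carries the norm $\|\cdot\|_{\lambda,q}$.

\begin{proposition}[cf.\ {\cite[Sections 4.1 and 4.3]{Pietsch}}]\label{criterion}
The space $\GS_q$ is nuclear if and only if the inclusion $\GS_q\cap\GS^\mu_q\to\GS_q\cap\GS^\lambda_q$ is nuclear for $\mu\ll\lambda$, and also if and only if it is absolutely summing for $\mu\ll\lambda$.
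\end{proposition}
\begin{proof}
In the Beurling case these are the usual equivalent definitions \cite[4.1.2]{Pietsch}. For a $(DF)$-space, fix a fundamental system of closed, absolutely convex, bounded sets. The space is nuclear exactly when each set of the system is absorbed by another one in such a way that the inclusion of the normed spaces they span is nuclear; one may replace ``nuclear'' by ``absolutely summing'' in this condition \cite[4.1.6 and 4.3.3]{Pietsch}. In the Roumieu case, the multiples of the unit balls of the spaces $\GS^\lambda_q$ form such a system. Indeed, they are closed even in $C^\infty(\R^d)$, and every bounded set in an $(LB)$-space lies in the closure of a bounded subset of a step \cite[\S29.5]{Koethe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
By Theorem \ref{equal}$(a)$ we may take $q=\infty$. Lemma \ref{estimates}$(a)$ with exponent $1$ and Lemma \ref{estimates}$(b)$ together say that $\GS^\mu_\infty\to\GS^\lambda_\infty$ is absolutely summing for $\mu\ll\lambda$. Now apply Proposition \ref{criterion}.
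\end{proof}

We turn to necessity. The next inequality is the main step. The integral in it is not assumed to be finite, and $0\cdot\infty=0$.

\begin{proposition}\label{key}
Suppose that $\cL$ and $\cM$ hold and that $\GS_q$ is nuclear for a given $q\in[1,\infty]$. Then, for $\nu\ll\lambda$,
\begin{equation}\label{key-ineq}
|\varphi^{(\alpha)}(0)|\int_{\R^d}\frac{w^\lambda(y)}{w^\nu(y)}\,dy\le CM^\lambda_\alpha\|\varphi\|_{\nu,1}
\end{equation}
for all $\alpha\in\N^d$ and $\varphi\in\GS_q\cap\GS^\nu_q\cap\GS^\nu_1$.
\end{proposition}
\begin{proof}
Choose $\nu\ll\mu\ll\lambda$ such that the inequalities in $\cM$ and in $\cL$, with $R=2$, hold for the pair $\nu\le\mu$, and such that there is a nuclear representation
\begin{equation}\label{representation}
f=\sum_nu_n(f)f_n\quad\text{in $\GS^\lambda_q$},\qquad f\in\GS_q\cap\GS^\mu_q.
\end{equation}
By the Hahn-Banach theorem and rescaling, we may assume that the $u_n$ are functionals on $\GS^\mu_q$ of norm at most $1$ and that $\sum_n\|f_n\|_{\lambda,q}<\infty$.

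Let $\varphi$ be as in the statement. By \eqref{translate}, $\tau_y\varphi\in\GS_q\cap\GS^\mu_q$ for all $y$. Put $U_n(y)=u_n(\tau_y\varphi)$. We apply \eqref{representation} to $f=\tau_y\varphi$, differentiate, and evaluate at $y$, which is allowed since the series converges in $C^\infty(\R^d)$. The result is
\begin{equation}\label{diagonal}
\varphi^{(\alpha)}(0)=\sum_nU_n(y)f_n^{(\alpha)}(y),\qquad y\in\R^d.
\end{equation}

To estimate $U_n$, note first that $y\mapsto\tau_y\varphi$ is continuous with values in $\GS^\mu_q$. Indeed, for $y,z$ in a fixed ball, \eqref{translate} and the fundamental theorem of calculus give
\[
\frac{\|(\tau_y\varphi-\tau_z\varphi)^{(\beta)}w^\mu\|_{L^q}}{M^\mu_\beta}\le C_\varphi\min\Big\{2^{-|\beta|},\ |y-z|\sum_{j=1}^d\frac{M^\nu_{\beta+e_j}}{M^\mu_\beta}\Big\},
\]
and this tends to zero uniformly in $\beta$ as $z\to y$. So $U_n$ is continuous and, for $h\in C_c(\R^d)$, we have $h*\varphi=\int h(y)\tau_y\varphi\,dy$ as a Riemann integral in $\GS^\mu_q$. Hence, by \eqref{young-1},
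\[
\Big|\int_{\R^d}h(y)U_n(y)\,dy\Big|=|u_n(h*\varphi)|\le\|h*\varphi\|_{\mu,q}\le C\|hw^\nu\|_{L^q}\|\varphi\|_{\nu,1}.
\]
As $h$ is arbitrary, $\|U_n/w^\nu\|_{L^{q'}}\le C\|\varphi\|_{\nu,1}$.

Now multiply \eqref{diagonal} by $w^\lambda(y)/w^\nu(y)$, take absolute values, and integrate. By H\"older's inequality, the left-hand side of \eqref{key-ineq} is at most
\[
\sum_n\|U_n/w^\nu\|_{L^{q'}}\|f_n^{(\alpha)}w^\lambda\|_{L^q}\le CM^\lambda_\alpha\|\varphi\|_{\nu,1}\sum_n\|f_n\|_{\lambda,q}.\qedhere
\]
\end{proof}

It remains to supply test functions. As in \cite[Lemma 4.4]{DNV}, we multiply a regularized element of the space by an entire function of exponential type. We choose this factor with a zero of prescribed order at the origin, so that only one term of the Leibniz formula survives there.

\begin{lemma}\label{test}
Under the hypotheses of Theorem \ref{main}, there are functions $\varphi_{\alpha,t}$, indexed by $\alpha\in\N^d$ and $t\in\R_+^d$, such that
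\begin{equation}\label{lower}
\varphi_{\alpha,t}^{(\alpha)}(0)\ge(2e)^{-|\alpha|}t^\alpha
\end{equation}
and, for $\kappa\ll\nu$,
\begin{equation}\label{upper}
\|\varphi_{\alpha,t}\|_{\nu,r}\le\frac{C}{(t_1\cdots t_d)^{1/r}}\sup_{\beta\in\N^d}\frac{t^\beta}{M^\kappa_\beta}<\infty,\qquad r\in[1,\infty],
\end{equation}
with $C$ independent of $\alpha$, $t$, and $r$. In particular, $\varphi_{\alpha,t}\in\GS_r\setminus\{0\}$ for all $r$.
\end{lemma}
\begin{proof}
Convolving a non-zero element of some $\GS_q$ with a suitable $h\in C_c(\R^d)$, we obtain from \eqref{young-2} a function $\psi\in\GS_\infty$ with $\psi(0)=1$. Define
\[
K_0(s)=\Big(\frac{\sin(s/4)}{s/4}\Big)^2,\qquad K_p(s)=K_0(s)\sin^p\Big(\frac{s}{2p}\Big),\quad p\ge1,
\]
and
\[
\varphi_{\alpha,t}=\psi g,\qquad g(x)=\prod_{j=1}^dK_{\alpha_j}(t_jx_j).
\]
The function $K_p$ vanishes to order $p$ at $0$, and $K_p^{(p)}(0)=p!/(2p)^p\ge(2e)^{-p}$, where $0^0=1$. Hence $\varphi_{\alpha,t}^{(\alpha)}(0)=g^{(\alpha)}(0)$, and \eqref{lower} follows.

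Bernstein's inequality \cite[Chapter 11]{Boas} states that $\|F'\|_{L^r(\R)}\le\|F\|_{L^r(\R)}$ for every entire function $F$ of exponential type at most $1$ that lies in $L^r(\R)$. Each $K_p$ has type at most $1$, and $|K_p|\le K_0\in L^1\cap L^\infty$ on $\R$. Therefore
\[
\|g^{(\beta)}\|_{L^r}\le C(t_1\cdots t_d)^{-1/r}t^\beta,\qquad\beta\in\N^d,
\]
with $C$ depending only on $d$. We may assume that $\|\psi\|_{\kappa,\infty}<\infty$. The Leibniz formula and Lemma \ref{convex}$(a)$ then give, for all $\gamma\in\N^d$,
\[
(t_1\cdots t_d)^{1/r}\|(\psi g)^{(\gamma)}w^\kappa\|_{L^r}\le C\sum_{\beta\le\gamma}\binom{\gamma}{\beta}M^\kappa_{\gamma-\beta}t^\beta\le C2^{|\gamma|}M^\kappa_\gamma\sup_{\beta}\frac{t^\beta}{M^\kappa_\beta}.
\]
The supremum is finite because $M^\kappa$ is a weight sequence. Since $w^\nu\le w^\kappa$ and $2^{|\gamma|}M^\kappa_\gamma\le CM^\nu_\gamma$ for $\kappa\ll\nu$, we obtain \eqref{upper}.
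\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(i)\Rightarrow(ii)$ is contained in Theorem \ref{suff}, and $(ii)\Rightarrow(iii)$ is clear.

$(iii)\Rightarrow(i)$ Choose $\kappa\ll\nu\ll\lambda$ such that \eqref{upper} and \eqref{key-ineq} hold. Given $\alpha$, Lemma \ref{convex}$(b)$ provides a $t$ for which the supremum in \eqref{upper} is attained at $\beta=\alpha+\one$. Then $\|\varphi_{\alpha,t}\|_{\nu,1}\le Ct^\alpha/M^\kappa_{\alpha+\one}$. We insert $\varphi_{\alpha,t}$ in \eqref{key-ineq}, use \eqref{lower}, and cancel $t^\alpha$ to get
\[
M^\kappa_{\alpha+\one}\int_{\R^d}\frac{w^\lambda(y)}{w^\nu(y)}\,dy\le C(2e)^{|\alpha|}M^\lambda_\alpha,\qquad\alpha\in\N^d.
\]
Thus the integral is finite, and $\cN$ follows since $w^\lambda/w^\kappa\le w^\lambda/w^\nu$. The integral is also positive, and $M^\kappa_{\alpha+e_j}\le CM^\kappa_{\alpha+\one}$ by Lemma \ref{convex}$(a)$. This gives $\cD$.
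\end{proof}

If $\cD$ is assumed from the outset, no decomposability is needed.

\begin{theorem}\label{char-2}
Suppose that $\cL$, $\cD$, and $\cM$ hold and that $\GS_1\neq\{0\}$. Then the following are equivalent:
\begin{itemize}
\item[$(i)$] $\cN$ holds for $\W$.
\item[$(ii)$] For every $q\in[1,\infty]$, the space $\GS_q$ is nuclear.
\item[$(iii)$] For some $q\in[1,\infty]$, the space $\GS_q$ is nuclear.
\item[$(iv)$] The locally convex space $\GS_q$ does not depend on $q\in[1,\infty]$.
\item[$(v)$] The sets $\GS_q$ and $\GS_r$ coincide for some $q\neq r$.
\end{itemize}
For isotropically decomposable $\M$, it is enough to assume that $\GS_q\neq\{0\}$ for some $q$.
\end{theorem}
\begin{proof}
Theorem \ref{equal} gives $(i)\Leftrightarrow(iv)\Leftrightarrow(v)$, and Theorem \ref{suff} gives $(i)\Rightarrow(ii)\Rightarrow(iii)$. For $(iii)\Rightarrow(i)$, take $\varphi\in\GS_1$ with $\varphi(0)=1$. By Lemma \ref{estimates}$(a)$ and \eqref{interp}, it belongs to every $\GS_q$, so \eqref{key-ineq} with $\alpha=0$ yields $\cN$. The last assertion follows from Lemma \ref{test}.
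\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Apply Theorems \ref{main} and \ref{char-2} to $\M_M$ and $\W_A$, and use Lemma \ref{dictionary}.
\end{proof}

\begin{remark}\label{example}
In \cite[Theorem 5.7]{DNV}, the equivalence in Theorem \ref{char-2} is stated under the hypothesis that $\GS_q\neq\{0\}$ for some $q$, also for systems that are not isotropically decomposable. If this hypothesis holds while $\GS_1=\{0\}$, then $(iii)$ is true and $(iv)$ is false. Hence Theorem \ref{char-2} covers every case in which that statement is valid.

The exceptional situation does occur. Let $d=2$, $w^\lambda(x)=e^{x_2^2/\lambda}$, and $\M=\M_M$, where
\[
M_{(0,n)}=n!,\qquad M_{(k,n)}=k!\,n!^{1/4},\quad k\ge1.
\]
Then $M$ is a weight sequence with $(M.1)$ and $(M.2)'$, and $\W$ satisfies $\cM$ but not $\cN$. Cauchy's estimates show that $e^{-x_2^4}\in\GS_\infty$. Now let $\varphi\in\GS_\infty$, fix $x_1$, and put $f=\partial_1\varphi(x_1,\cdot)$. For some $\lambda$ we have $|f^{(n)}(s)|\le C\lambda^nn!^{1/4}e^{-s^2/\lambda}$ for all $n$, so that $|\widehat f(\xi)|\le Ce^{-c\xi^4}$ for some $c>0$. By Hardy's theorem \cite{Hardy}, a function with Gaussian decay whose Fourier transform decays faster than every Gaussian is zero. Thus the elements of $\GS_\infty$ do not depend on $x_1$. Since $\GS_q\subseteq\GS_\infty$ by Lemma \ref{estimates}$(a)$, it follows that $\GS_q=\{0\}$ for all $q<\infty$.

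The step of \cite{DNV} that fails for this system is the multiplication in the proof of Lemma 4.4 there. The later version of that lemma, \cite[Lemma 4.1]{DNV-incl}, has an additional hypothesis on $\M$ that justifies this step.
\end{remark}

\end{document}
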